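# Quiver Grassmannians: Uniruled or Universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringel has shown that all projective varieties are quiver Grassmannians for any fixed wild acyclic quiver. We prove a dichotomy for arbitrary finite-dimensional algebras. If the algebra is strictly wild, every projective variety is a union of connected components of one of its quiver Grassmannians. If it is not, every non-isolated point of every quiver Grassmannian lies on a rational curve. Thus the presence of a single elliptic curve as a component forces the presence of all projective varieties.

*2020 Mathematics Subject Classification.* 16G60, 16G20, 14D20, 14H60.

&nbsp;

We work over an algebraically closed field $k$ of arbitrary characteristic. Let $\Lambda$ be a finite-dimensional $k$-algebra. Modules are finite-dimensional left modules, and $D=\operatorname{Hom}_k(-,k)$. For a module $M$, the *quiver Grassmannian* $\mathbb G_{\mathbf e}(M)$ is the projective variety of its submodules with dimension vector $\mathbf e$. Varieties are reduced but may be reducible. A *rational curve* is the image of a non-constant morphism defined on $\mathbb P^1$, and "almost all" means "all but finitely many".

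By work of Huisgen-Zimmermann [HZ], Hille [H] and Reineke [Re], each projective variety is a quiver Grassmannian for a suitable algebra. Ringel [R3] proved that the algebra can be prescribed, provided it is the path algebra of a wild acyclic quiver. On the other side, there are cell decompositions for all representations of Dynkin quivers and for the indecomposable representations of affine quivers [CEFR]. Lorscheid and Weist [LW] use quiver Grassmannians to detect the representation type of a quiver.

For algebras with relations, wildness is not the right condition: Ringel [R2] has pointed out wild algebras for which some projective varieties do not occur. So one would like to know which property of an algebra makes arbitrary geometry appear, and what happens in its absence.

The answer is strict wildness. Recall that $\Lambda$ is *strictly wild* if for every finite-dimensional algebra $\Gamma$ there is a $k$-linear fully faithful exact functor $\operatorname{mod}\Gamma\to\operatorname{mod}\Lambda$. It is enough to have such a functor for the $3$-Kronecker algebra [SS, XIX.1]. A *brick* is a module with endomorphism ring $k$, and $X,Y$ are *orthogonal* if $\operatorname{Hom}(X,Y)=0=\operatorname{Hom}(Y,X)$. By Ringel's process of simplification [R1], $\Lambda$ is strictly wild if and only if there are orthogonal bricks $X,Y$ with $\dim\operatorname{Ext}^1(Y,X)\ge 3$. In particular, $\Lambda$ is strictly wild if and only if $\Lambda^{\rm op}$ is.

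**Theorem.** *Let $\Lambda$ be a finite-dimensional algebra.*

(a) *If $\Lambda$ is strictly wild, then every projective variety is isomorphic to a union of connected components of a quiver Grassmannian for $\Lambda$.*

(b) *If $\Lambda$ is not strictly wild, then every non-isolated point of a quiver Grassmannian for $\Lambda$ lies on a rational curve in that Grassmannian, and all irreducible components of positive dimension are uniruled.*

**Corollary.** *The following conditions are equivalent.*

(i) *$\Lambda$ is strictly wild.*

(ii) *Every connected projective variety is a connected component of a quiver Grassmannian for $\Lambda$.*

(iii) *Some quiver Grassmannian for $\Lambda$ has an irreducible component of positive dimension which is not uniruled.*

The main assertion is (b). It contains a converse to Ringel's theorem: an algebra for which all projective varieties are quiver Grassmannians has to be strictly wild. It applies to all tame algebras and also to many wild ones, for instance to all local algebras. The passage to connected components in (a) cannot be avoided, as the Remark at the end shows.

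&nbsp;

Proof of (a). By [Re], the given variety is of the form $\mathbb G_{\mathbf d}(N)$ for a module $N$ over some finite-dimensional algebra $\Gamma$. Let $\eta\colon\operatorname{mod}\Gamma\to\operatorname{mod}\Lambda$ be fully faithful and exact. It is the tensor product with a bimodule which is projective over $\Gamma$. In this proof we give quiver Grassmannians their natural scheme structure. Then $U\mapsto\eta U$ is a morphism of projective schemes
$$\mathbb G_{\mathbf d}(N)\to\mathbb G_{\mathbf e}(\eta N)$$
for a suitable $\mathbf e$. Being exact and faithful, $\eta$ reflects inclusions of submodules, so this morphism is injective. We show that it is étale. It is then an open and closed immersion, and (a) follows.

Let $U\in\mathbb G_{\mathbf d}(N)$. First, let $N'$ be any $\Gamma$-module and $W'\subseteq\eta N'$ a submodule which has a filtration with all factors isomorphic to $\eta U$. Then $W'=\eta W$ for a unique submodule $W\subseteq N'$. Indeed, the first term of the filtration is the image of $\eta(g)$ for some $g\colon U\to N'$, and we apply induction to $N'/g(U)$.

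Now let $(R,\mathfrak m)$ be a finite-dimensional commutative local $k$-algebra, and let $W'\subseteq\eta N\otimes R$ be an $R$-point with closed point $\eta U$. As $W'$ is $R$-free, it is filtered by copies of $\eta U$. So $W'=\eta W$ for a unique $\Gamma$-submodule $W$ of $N\otimes R$. Since $\eta$ reflects inclusions, $W$ is stable under $R$ and has image $U$ in $N$. The factor module $Q=(N\otimes R)/W$ is $R$-free, because the maps
$$\mathfrak m^i/\mathfrak m^{i+1}\otimes Q/\mathfrak mQ\to\mathfrak m^iQ/\mathfrak m^{i+1}Q$$
become bijective after applying $\eta$. Thus the $R$-points at $U$ and at $\eta U$ correspond bijectively, and the morphism is étale. $\square$

&nbsp;

For (b), we pass from a curve of submodules to a family of bricks over a complete curve, and then turn vector bundles on this curve into modules.

A *family* of $\Lambda$-modules over a variety $T$ is a vector bundle $\mathcal B$ on $T$ together with an algebra homomorphism $\Lambda\to\operatorname{End}(\mathcal B)$. Its fibres $B_t$ are $\Lambda$-modules. The dimensions of $\operatorname{Hom}$ and of $\operatorname{Ext}^1$ are upper semicontinuous in families.

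Let $C$ be a smooth connected projective curve. For $x\in C$ we write $\mathcal O_{nx}=\mathcal O/\mathcal O(-nx)$, so that $\mathcal O_x$ is the skyscraper sheaf of length one. Given a family $\mathcal B$ over $C$, we call a point $b\in C$ *good* if
$$DB_b\otimes_\Lambda\mathcal B\cong\mathcal O_b .$$
The fibre of the left side at $c$ is $D\operatorname{Hom}(B_c,B_b)$. Hence the fibres of $\mathcal B$ at the good points are pairwise orthogonal bricks. We are interested in the following condition on $\mathcal B$:

(G) *There are infinitely many good points.*

**Proposition.** *If $\Lambda$ is not strictly wild and some family of $\Lambda$-modules over $C$ satisfies* (G), *then $C\cong\mathbb P^1$.*

Let us first derive (b). From now on, until the final Remark, $\Lambda$ is not strictly wild.

**Lemma 1.** *Let $C'\subseteq\mathbb G_{\mathbf d}(N)$ be a closed irreducible curve such that $\dim\operatorname{Hom}(U,N)=1$ for almost all $U\in C'$. Then $C'$ is rational.*

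Proof. Let $C$ be the normalization of $C'$, and let $0\to\mathcal U\to N\otimes\mathcal O\to\mathcal V\to0$ be the pull-back of the tautological sequence. Then $\mathcal U^\vee$ is a family of $\Lambda^{\rm op}$-modules. For almost all $b\in C$, the space $DN\otimes_\Lambda U_b=D\operatorname{Hom}(U_b,N)$ is one-dimensional, and we obtain an exact sequence
$$\mathcal V^\vee\otimes_\Lambda U_b\to\mathcal O\to\mathcal U^\vee\otimes_\Lambda U_b\to0 .$$
The image of the first map is the ideal of the zero scheme of $U_b\otimes\mathcal O\to\mathcal V$. This zero scheme is the fibre of $C\to\mathbb G_{\mathbf d}(N)$ over $U_b$. For almost all $b$, it is the reduced point $b$. Thus $\mathcal U^\vee$ satisfies (G), and we apply the Proposition to $\Lambda^{\rm op}$. $\square$

**Lemma 2.** *Let $C_0\subseteq\mathbb G_{\mathbf e}(M)$ be a closed irreducible curve. Almost all points of $C_0$ lie on a rational curve in $\mathbb G_{\mathbf e}(M)$.*

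Proof. We factor out the intersection of all $U\in C_0$, and so assume that it is zero. Then a fixed non-zero submodule of $M$ is contained in only finitely many $U\in C_0$.

Every $U\in C_0$ has a submodule $B$ which is a brick and is isomorphic to a factor module of $U$: take the image of a non-zero endomorphism of minimal rank. The pairs $(U,B)$ of this kind form a constructible subset of $C_0\times\coprod_{\mathbf d}\mathbb G_{\mathbf d}(M)$. It contains an irreducible locally closed subset $T$ which dominates $C_0$. We write $(U_s,B_s)$ for the pair $s\in T$.

Fix $s_0\in T$. Almost all $U\in C_0$ are of the form $U=U_t$ with $t\in T$ and do not contain $B_{s_0}$. Take such a $U$. Then $B_s\not\subseteq U$ for all $s$ in a dense open subset of $T$.

Let $P$ be the kernel of a surjection $U\to B_t$, let $N=M/P$, and let $j\colon B_t\to N$ be the resulting monomorphism with image $U/P$. We regard the Grassmannians of $N$ as closed subvarieties of those of $M$. The map $B_s\to M\to N$ is non-zero whenever $B_s\not\subseteq U$. By semicontinuity, $\operatorname{Hom}(B_s,N)\ne0$ for all $s\in T$.

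Suppose that there is a map $g\colon B_t\to N$ which is not a scalar multiple of $j$. Since $B_t$ is a brick, the image of $g$ is not contained in $U/P$. The maps $j+cg$ are injective for almost all $c\in k$, including $c=0$. Their images yield a rational curve through $U$.

Otherwise $\dim\operatorname{Hom}(B_s,N)=1$ on an open neighbourhood $T'$ of $t$, and these spaces form a line bundle on $T'$. After shrinking $T'$, all their non-zero elements are injective. Taking images, we obtain a morphism $\psi\colon T'\to\mathbb G_{\mathbf d}(N)$ with $\psi(t)=U/P$. If $B_s\not\subseteq U$, then $\psi(s)=(B_s+P)/P\ne U/P$. Choose an irreducible curve in $T'$ through $t$ and such a point $s$. The closure of its image is a curve through $U/P$ which satisfies the assumption of Lemma 1, so it is rational. $\square$

Proof of (b). Fix a projective embedding of $\mathbb G_{\mathbf e}(M)$, and let $R_d$ be the union of its rational curves of degree at most $d$. This set is closed, since a limit of rational curves is a union of rational curves, and its formation commutes with extensions of algebraically closed fields (see [K, II.1 and II.2]). We claim that each irreducible component $Y$ of positive dimension lies in some $R_d$.

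To see this, we may replace $k$ by an uncountable algebraically closed extension field. The algebra does not become strictly wild. Indeed, the pairs of orthogonal bricks of given dimensions with $\dim\operatorname{Ext}^1\ge3$ form a constructible set defined over $k$, and such a set has a $k$-point if it is non-empty.

Over an uncountable field, Lemma 2 shows that each closed irreducible curve meets some $R_d$ in an infinite set, and therefore lies in it. So $Y$ is covered by the countably many closed sets $R_d$, and hence is contained in one of them.

In particular, every point of $Y$ lies on a rational curve of degree at most $d$. If the point belongs to no other component, this curve lies in $Y$. The non-constant morphisms $\mathbb P^1\to Y$ of bounded degree form a scheme of finite type. One of its components therefore gives a dominating family of rational curves, and $Y$ is uniruled. $\square$

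&nbsp;

It remains to prove the Proposition. The assumption on $\Lambda$ enters only through the next lemma, which reflects the wildness of the five subspace problem.

**Lemma 3.** *If $X,Y_1,\dots,Y_5$ are pairwise orthogonal bricks, then $\operatorname{Ext}^1(Y_i,X)=0$ for some $i$.*

Proof. Otherwise choose non-zero elements $\xi_i\in\operatorname{Ext}^1(Y_i,X)$. Let $v_1,v_2,v_3$ be a basis of $k^3$, and let $v_4$ be their sum. The classes $\xi_i\otimes v_i$ define an extension
$$0\to X\otimes k^3\to X'\to Y_1\oplus\dots\oplus Y_4\to0 .$$
An endomorphism of $X'$ induces a linear map $a$ of $k^3$ and scalars $c_i$ on the $Y_i$, and it is determined by these data. They satisfy $av_i=c_iv_i$ for $1\le i\le4$. So $a$ is a scalar, equal to all the $c_i$, and $X'$ is a brick. It is orthogonal to $Y_5$, and $\operatorname{Ext}^1(Y_5,X)\otimes k^3$ embeds into $\operatorname{Ext}^1(Y_5,X')$. Thus $\Lambda$ is strictly wild, a contradiction. $\square$

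Let $\mathcal B$ be a family over $C$ which satisfies (G). We consider the left exact functor
$$\Phi\colon\operatorname{coh}C\to\operatorname{mod}\Lambda,\qquad \Phi E=H^0(C,\mathcal B\otimes E).$$
Álvarez-Cónsul and King [AK] use functors of this form to embed categories of sheaves into module categories. The idea of testing full faithfulness on skyscraper sheaves goes back to Bondal and Orlov [BO].

We call a vector bundle $E$ *full* if
$$\Phi\colon\operatorname{Hom}(E,E')\to\operatorname{Hom}_\Lambda(\Phi E,\Phi E')$$
is bijective for every vector bundle $E'$. Direct summands of full bundles are full.

For a vector bundle $E$, let $\mathcal H(E)$ be the sheaf of $\Lambda$-linear maps $\Phi E\otimes\mathcal O\to\mathcal B$. It is the kernel of a map of vector bundles
$$D(\Phi E)\otimes_k\mathcal B\to D(\Lambda\otimes_k\Phi E)\otimes_k\mathcal B .$$
Thus it is a subbundle of a direct sum of copies of $\mathcal B$, and its fibre at $c$ is a subspace of $\operatorname{Hom}_\Lambda(\Phi E,B_c)$. For vector bundles $E'$, there is a natural isomorphism
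$$\operatorname{Hom}_\Lambda(\Phi E,\Phi E')=H^0(\mathcal H(E)\otimes E')=\operatorname{Hom}(\mathcal H(E)^\vee,E').\tag{1}$$
The evaluation $\Phi E\otimes\mathcal O\to\mathcal B\otimes E$ yields maps
$$\varepsilon\colon E^\vee\to\mathcal H(E),\qquad\varepsilon_c\colon D(E_c)\to\operatorname{Hom}_\Lambda(\Phi E,B_c).$$
For $f\colon E\to E'$, the map $\Phi f$ corresponds under (1) to $f\varepsilon^\vee$. In particular, $E$ is full if $\varepsilon$ is an isomorphism.

**Lemma 4.** *Let $E_0$ be a vector bundle and $b$ a good point. For every line bundle $L$ of sufficiently large degree, the bundle $E=E_0\otimes L$ has the following properties: $H^1(\mathcal B\otimes E)=0$, all maps $\varepsilon_c$ are injective, $\varepsilon_b$ is bijective, and $E$ is full.*

Proof. If $\deg L$ is large, then $\mathcal B\otimes E$ has no $H^1$ and is generated by its global sections. The latter implies that all $\varepsilon_c$ are injective.

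A free presentation of the right module $DB_b$ gives an exact sequence
$$\mathcal B^m\to\mathcal B^n\to\mathcal O_b\to0 .$$
If $\deg L$ is large, it stays exact when we tensor with $E$ and take global sections. Thus $D\operatorname{Hom}_\Lambda(\Phi E,B_b)=DB_b\otimes_\Lambda\Phi E$ has dimension $\operatorname{rk}E$, and $\varepsilon_b$ is bijective. It follows that $\mathcal H(E)$ has the same rank as $E$. Since $\varepsilon$ is injective on all fibres, it is an isomorphism. $\square$

We have to exclude the curves of genus $g\ge1$, and we treat two cases separately.

&nbsp;

**Case 1.** Assume that $g\ge2$. Choose pairwise non-isomorphic line bundles $L_0,\dots,L_5$ of the same large degree. By Lemma 4, the modules $\Phi L_i$ are pairwise orthogonal bricks.

By Riemann–Roch, $\operatorname{Ext}^1(L_i,L_0)$ has dimension $g-1>0$ for $1\le i\le5$. Take a non-split sequence $0\to L_0\to E\to L_i\to0$. Its image under $\Phi$ is exact, since $H^1(\mathcal B\otimes L_0)=0$. It does not split, since $L_i$ is full. Hence $\operatorname{Ext}^1(\Phi L_i,\Phi L_0)\ne0$ for $1\le i\le5$, and this contradicts Lemma 3. $\square$

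&nbsp;

**Case 2.** Assume that $g=1$. Orthogonal bundles on $C$ now have no extensions, so the previous argument fails. Instead we construct a smaller family. Among all families over $C$ which satisfy (G), for $\Lambda$ or for $\Lambda^{\rm op}$, choose one for which the endomorphism algebra $\operatorname{End}(\mathcal B)$ of the underlying vector bundle has minimal dimension. We may assume that it is a family of $\Lambda$-modules.

We need two facts about bundles on an elliptic curve. They go back to Atiyah [A] and Mukai [M]; see [P, Chapter 14] for a treatment in arbitrary characteristic.

First, a vector bundle is the direct sum of the factors of its Harder–Narasimhan filtration. In particular, indecomposable bundles are semistable.

Second, for each $\nu\in\mathbb Q$ there is an exact autoequivalence $F_\nu$ of $D^b(\operatorname{coh}C)$ which restricts to an equivalence from the torsion sheaves to the semistable bundles of slope $\nu$. It is a composition of Fourier–Mukai transforms, twists by line bundles and shifts. Thus the indecomposable bundles of slope $\nu$ are the $F_\nu\mathcal O_{nx}$, and the stable ones are the $F_\nu\mathcal O_x$.

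The first step extends Lemma 4 to bundles which need not be very positive.

**Lemma 5.** *There is a finite set $\Sigma\subset C$ with the following property. If $E$ is a vector bundle with $H^1(\mathcal B\otimes E)=0$, then $\varepsilon$ is an isomorphism outside $\Sigma$, and the bundle $E^\flat=\mathcal H(E)^\vee$ is full.*

Proof. The pairs $(x,c)$ with
$$\operatorname{Hom}(B_x,B_c)=0=\operatorname{Ext}^1(B_x,B_c)\tag{2}$$
form an open subset of $C\times C$. Lemma 3, applied to the fibres at six good points, shows that it is non-empty. So there is a finite set $\Sigma$ such that for each $c\notin\Sigma$, condition (2) holds for almost all $x$.

Let $c\notin\Sigma$, and let $r$ be the rank of $E$. Choose a reduced divisor $\Delta$ of large degree which consists of points $x\ne c$ satisfying (2). As $H^1(\mathcal B\otimes E)=0$, there is an exact sequence
$$0\to\Phi E\to\Phi(E(\Delta))\to\bigoplus_{x\in\Delta}B_x^{\,r}\to0 .$$
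By (2), the restriction map
$$\operatorname{Hom}_\Lambda(\Phi(E(\Delta)),B_c)\to\operatorname{Hom}_\Lambda(\Phi E,B_c)$$
is bijective. It identifies the maps $\varepsilon_c$ for $E(\Delta)$ and for $E$. By Lemma 4, the map $\varepsilon_c$ for $E$ is therefore injective, and it is bijective if $c$ is good. There are good points outside $\Sigma$. Hence $\mathcal H(E)$ has rank $r$, and $\varepsilon$ is an isomorphism outside $\Sigma$.

Thus $\iota=\varepsilon^\vee\colon E^\flat\to E$ is a monomorphism of sheaves. Let $u\colon\Phi E\to\Phi E^\flat$ correspond under (1) to the identity of $E^\flat$. By naturality, the bijection $\operatorname{Hom}(E^\flat,E')\to\operatorname{Hom}_\Lambda(\Phi E,\Phi E')$ given by (1) is $f\mapsto(\Phi f)u$. In particular $(\Phi\iota)u=1$. Since $\Phi\iota$ is injective, $u$ is an isomorphism. It follows that $E^\flat$ is full. $\square$

Let $\mu$ be the smallest and $\mu'$ the largest slope in the Harder–Narasimhan filtration of $\mathcal B$.

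**Lemma 6.** *There is a rational number $\nu\le-\mu$ such that, for infinitely many $x\in C$, some bundle $F_\nu\mathcal O_{nx}$ with $n\ge1$ is full.*

Proof. Fix a stable bundle of slope $-\mu$, say of rank $r$, and let $E$ run through its twists by line bundles of degree zero. The space $H^1(\mathcal B\otimes E)$ is dual to $\operatorname{Hom}(\mathcal B,E^\vee)$. It vanishes unless $E^\vee$ is one of the finitely many stable factors of the last Harder–Narasimhan factor of $\mathcal B$. So Lemma 5 applies to a set of bundles $E$ whose determinants take infinitely many values.

An indecomposable direct summand of $E^\flat$ has rank at most $r$. Its slope is at most $-\mu$, since it is a subsheaf of $E$. Its slope is at least $-\mu'$, since its dual embeds into a direct sum of copies of $\mathcal B$. Therefore only finitely many ranks and slopes occur, and the length of $E/E^\flat$ is bounded.

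As $E/E^\flat$ is supported on $\Sigma$, there are only finitely many possibilities for $\det E\otimes(\det E^\flat)^{-1}$. Thus the bundles $E^\flat$ fall into infinitely many isomorphism classes, and so do their indecomposable direct summands. Infinitely many of these summands have the same rank and the same slope $\nu\le-\mu$, and all of them are full. $\square$

Proof of the Proposition in Case 2. Take $\nu$ as in Lemma 6, and write $F=F_\nu$. Let $\mathcal B'\subseteq\mathcal B$ be the term of the Harder–Narasimhan filtration which comprises the slopes greater than $-\nu$. It is stable under all endomorphisms of $\mathcal B$, so it is a family of $\Lambda$-modules. Since $-\nu\ge\mu$, the bundle $\mathcal B'$ is a proper direct summand of the bundle $\mathcal B$. Therefore
$$\dim\operatorname{End}(\mathcal B')<\dim\operatorname{End}(\mathcal B).\tag{3}$$

Put $\Phi'E=H^0(\mathcal B'\otimes E)$. This is a submodule of $\Phi E$. If $E$ is semistable of slope $\nu$, then
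$$H^1(\mathcal B'\otimes E)=D\operatorname{Hom}(\mathcal B',E^\vee)=0 .$$
So $\Phi'F$ is exact on torsion sheaves. Moreover, $H^0((\mathcal B/\mathcal B')\otimes E)=\operatorname{Hom}(E^\vee,\mathcal B/\mathcal B')$ vanishes unless $E^\vee$ shares a stable factor with the part of $\mathcal B$ of slope $-\nu$. Thus, for almost all $x$,
$$\Phi F\mathcal O_{mx}=\Phi'F\mathcal O_{mx}\quad\text{for all } m\ge1 .\tag{4}$$

Let $x$ be one of the infinitely many points for which (4) holds and some $F\mathcal O_{nx}$ is full. The exact sequence $\mathcal O_{nx}\to\mathcal O_{nx}\to\mathcal O_x\to0$ stays exact under $F$ and, by (4), under $\Phi F$. Since $\operatorname{Hom}$ is left exact, $F\mathcal O_x$ is full.

Now consider the object $\mathcal T=F^{-1}(\mathcal B'^\vee)$ of the derived category. For all $c\in C$ and $i\ne0$, we have
$$\operatorname{Hom}(\mathcal T,\mathcal O_c[i])=H^i(\mathcal B'\otimes F\mathcal O_c)=0 .$$
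Hence $\mathcal T$ is a vector bundle. It inherits an action of $\Lambda^{\rm op}$ from $\mathcal B'^\vee$, and $\operatorname{Hom}(\mathcal T,\mathcal G)=\Phi'F\mathcal G$ as $\Lambda$-modules for every torsion sheaf $\mathcal G$. In particular, $DT_x=\Phi F\mathcal O_x$.

We claim that $x$ is a good point for $\mathcal T$, that is, that the sheaf $\mathcal S=\mathcal T\otimes_\Lambda DT_x$ is isomorphic to $\mathcal O_x$. For a torsion sheaf $\mathcal G$, adjunction and the fullness of $F\mathcal O_x$ give
$$\operatorname{Hom}(\mathcal S,\mathcal G)=\operatorname{Hom}_\Lambda(\Phi F\mathcal O_x,\Phi'F\mathcal G)\ \subseteq\ \operatorname{Hom}_\Lambda(\Phi F\mathcal O_x,\Phi F\mathcal G)=\operatorname{Hom}(\mathcal O_x,\mathcal G).$$
Taking $\mathcal G=\mathcal O_c$ with $c\ne x$, we see that $\mathcal S$ is supported at $x$. For $\mathcal G=\mathcal O_x$ the inclusion is an equality by (4), so $\mathcal S\cong\mathcal O_{mx}$ for some $m\ge1$. Taking $\mathcal G=\mathcal O_{2x}$, we get $m=1$.

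Thus $\mathcal T$ is a family of $\Lambda^{\rm op}$-modules which satisfies (G). But $\operatorname{End}(\mathcal T)\cong\operatorname{End}(\mathcal B'^\vee)$, so (3) contradicts the choice of $\mathcal B$. This completes the proof of the Proposition and of the Theorem. $\square$

&nbsp;

**Remark.** For a strictly wild algebra, a given projective variety need not be a whole quiver Grassmannian. Here is an example.

Let $A$ be the path algebra of the Kronecker quiver with arrows $\alpha,\beta$. Its indecomposable modules of length two are the $S_\lambda$ with $\lambda\in\mathbb P^1$, where $S_\lambda=(k,k;1,\lambda)$ for $\lambda\in k$. Let $\sigma$ be the automorphism of $A$ which fixes the vertices and $\alpha$, and sends $\beta$ to $\alpha+\beta$. Put
$$\Lambda=A\oplus J,\qquad J=Az_1\oplus Az_2\oplus Az_3,\qquad z_ia=\sigma(a)z_i,\qquad z_iz_j=0 .$$
We regard $A$-modules as $\Lambda$-modules annihilated by $J$. An extension of $S_1$ by $S_0$ splits over $A$ in a unique way, so it is given by three $\sigma$-semilinear maps $S_1\to S_0$. Such maps form a one-dimensional space. Thus $\dim\operatorname{Ext}^1_\Lambda(S_1,S_0)=3$, and $\Lambda$ is strictly wild.

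*No quiver Grassmannian for $\Lambda$ is an irreducible non-rational curve.*

Suppose that $G=\mathbb G_{\mathbf e}(M)$ is such a curve. We may assume that the submodules $U\in G$ have intersection $0$ and sum $M$. Every map $f\colon U\to M$ with $U\in G$ has its image in $U$, since otherwise the pencil spanned by $f$ and the inclusion would give a rational curve. Consequently, a fixed non-zero submodule of $M$ is isomorphic to a factor module of only finitely many $U$.

For $U\in G$, let $W$ be one of the non-zero modules $z_iU$, or let $W=U$ if $JU=0$. Then $W$ is a submodule of $U$ annihilated by $J$, and $W$ or its twist by $\sigma$ is a factor module of $U$. The indecomposable non-regular $A$-modules are invariant under twisting, and there are only finitely many of bounded dimension. By the previous paragraph, $W$ is regular for almost all $U$. So almost all $U$ have a submodule and a factor module among the $S_\lambda$.

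Fix a submodule $S_\mu$ of $M$. It has a simple socle, so almost all $U$ satisfy $U\cap S_\mu=0$, and therefore $\operatorname{Hom}(U,S_\mu)=0$. For these $U$, the $A$-module $U/JU$ has no non-zero preprojective direct summand. This property of $A$-modules is preserved by twists, factor modules and extensions. So it holds for $JU$, for $U$, and for $M$. The dual argument shows that the $A$-module $M$ has no non-zero preinjective direct summand. Hence $M$ and almost all $U$ are regular over $A$, and $\mathbf e=(n,n)$ for some $n$.

For every $U\in G$, the binary form $\det(x\alpha+y\beta)$ of $U$ divides the corresponding non-zero form of $M$. Up to scalars it is therefore constant on $G$. Now take a general $U$, and let $P$ be the kernel of a surjection $U\to S_\lambda$. Then $\lambda\ne\mu$, so $P\oplus S_\mu$ is a point of $G$ whose form is not proportional to that of $U$. This is a contradiction.

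We do not know which strictly wild algebras realize all projective varieties as whole quiver Grassmannians. Nor do we know whether the connected components in part (b) of the Theorem are always rationally chain connected.

&nbsp;
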